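\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp positivity for partially hinged plates]{The sharp range of the positivity preserving property for partially hinged plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the Poisson ratios $\sigma\in\R$ for which the partially hinged plate $(0,\pi)\times(-\ell,\ell)$ has the positivity preserving property (PPP). It holds if and only if the energy is coercive, that is, for $\sigma_*(\ell)<\sigma<1$, with an explicit $\sigma_*(\ell)\in(-3,-1)$. This contains the conjecture of Berchio and Falocchi on negative Poisson ratios. In the whole range, nonnegative loads produce deflections which are also superharmonic and concave in the longitudinal direction, and the Green function satisfies sharp two-sided bounds. The PPP persists under prestressing up to the buckling load, and its characterization extends to cylinders of any dimension. The proofs rest on writing the Green function as a positive superposition of heat kernels.
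\end{abstract}

\maketitle

\section{Introduction}

For elliptic problems of fourth order, a nonnegative datum need not produce a nonnegative solution. When it always does, one speaks of the \emph{positivity preserving property} (PPP). For the \emph{clamped} plate,
$$\Delta^2u=f\ \text{ in }\Omega,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega,$$
the PPP is true in balls by Boggio's formula \cite{boggio}, and false in rectangles by the work of Coffman and Duffin \cite{CD}. The \emph{hinged} conditions $u=\Delta u=0$ are more favourable, since on smooth or convex domains the problem splits into two Dirichlet problems for the Laplacian. An account of the subject is given in \cite{GGS}.

No such splitting is available when part of the boundary is free. This paper concerns the \emph{partially hinged} plate $\Omega=(0,\pi)\times(-\ell,\ell)$, used by Ferrero and Gazzola \cite{FG} to model the deck of a bridge:
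\begin{equation}\label{pb}
\begin{cases}
\Delta^2u=f&\text{in }\Omega,\\
u=u_{xx}=0&\text{on }\{0,\pi\}\times(-\ell,\ell),\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0\quad&\text{on }(0,\pi)\times\{\pm\ell\}.
\end{cases}
\end{equation}
Here $\sigma$ is the Poisson ratio. A one-dimensional PPP, for loads $h(y)\sin(mx)$ and $0<\sigma<1/2$, was obtained by Berchio, Falocchi, Ferrero and Ganguly \cite{BFFG}. Berchio and Falocchi \cite{BF} then proved the PPP for \eqref{pb} when $\sigma\in[0,1)$. They expanded the Green function as
\begin{equation}\label{series}
G_p(q)=\frac1{2\pi}\sum_{m=1}^\infty\frac{\phi_m(y,w)}{m^3}\sin(m\rho)\sin(mx),\qquad p=(\rho,w),\quad q=(x,y),
\end{equation}
showed that $\phi_m$ is positive and decreasing in $m$, and deduced the sign of the sum. On numerical evidence they conjectured that the result remains true for $\sigma\in(-1,0)$. A Hopf lemma for $\sigma\in[0,1)$ followed in \cite{BF2}, and the PPP has been applied to composite plates \cite{BF2} and to obstacle problems \cite{BFG}. To our knowledge, the range $[0,1)$ has not been enlarged since.

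We prove that, for $\sigma\in\R$ and $\ell>0$, the PPP holds if and only if
\begin{equation}\label{range}
\sigma_*(\ell)<\sigma<1,\qquad\text{where}\quad\sigma_*(\ell):=1-\frac{4\sinh(2\ell)}{\sinh(2\ell)+2\ell}.
\end{equation}
As $\ell$ goes from $0$ to $\infty$, the threshold $\sigma_*(\ell)$ decreases from $-1$ to $-3$. Hence the conjecture is true, and $[-1,1)$ is exactly the set of ratios for which the PPP holds at every width. We also obtain conclusions stronger than positivity, which seem to be new even for $\sigma\in[0,1)$. Nontrivial nonnegative loads give $u_{xx}<0$ and $\Delta u<0$, and the size of $G_p$ is determined up to constants. The sign of $u_{xx}$ then yields the PPP for prestressed plates.

We start from the expansion \eqref{series} of \cite{BF}, but compute $\phi_m$ by reflection at the free edges. This gives a short formula in which every term is positive. From it we show that $\phi_m/m$ is a completely monotone function of $m^2$. We can then use the classical idea behind subordination, see \cite{SSV}: a completely monotone function of $-\partial_x^2$ is a superposition of heat operators, and so it preserves positivity.

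Section \ref{main} contains the statements. In Section \ref{comp} we prove coercivity and compute the Green function. Sections \ref{proof1} to \ref{proof4} contain the proofs of the theorems, and the Appendix gathers some elementary inequalities.

\section{Notations and main results}\label{main}

Let $I=(-\ell,\ell)$ and $\widetilde\Omega=(0,\pi)\times\overline I$. On the space
$$H^2_*(\Omega)=\{u\in H^2(\Omega):u=0\text{ on }\{0,\pi\}\times I\}\subset C^0(\overline\Omega)$$
we consider, for any $\sigma\in\R$, the symmetric form
$$(u,v)_\sigma=\int_\Omega\big[\Delta u\Delta v+(1-\sigma)(2u_{xy}v_{xy}-u_{xx}v_{yy}-u_{yy}v_{xx})\big]\,dx\,dy.$$
It is \emph{coercive} if $(u,u)_\sigma\ge c\|u\|^2_{H^2(\Omega)}$ on $H^2_*(\Omega)$ for some $c>0$. A solution of \eqref{pb} with $f\in L^2(\Omega)$ is a function $u\in H^2_*(\Omega)$ such that $(u,v)_\sigma=\int_\Omega fv$ for all $v\in H^2_*(\Omega)$. The PPP means that every solution with $f\ge0$ is nonnegative.

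We show in Section \ref{coer} that the form is coercive under \eqref{range}. In that case, for each $p\in\overline\Omega$ there is a unique $G_p\in H^2_*(\Omega)$ with $(G_p,v)_\sigma=v(p)$ for all $v\in H^2_*(\Omega)$. Moreover $G_p(q)=G_q(p)$, and the unique solution of \eqref{pb} is
\begin{equation}\label{repr}
u(q)=\int_\Omega G_p(q)f(p)\,dp.
\end{equation}
We always write $p=(\rho,w)$ and $q=(x,y)$. For $t>0$ we set
$$K_t(x,\rho)=\frac2\pi\sum_{m=1}^\infty e^{-m^2t}\sin(mx)\sin(m\rho),\qquad\gamma_s(t)=\frac{e^{-s^2/4t}}{\sqrt{\pi t}}.$$
Thus $K_t$ is the Dirichlet heat kernel of $(0,\pi)$, which is strictly positive in $(0,\pi)^2$.

Our first result describes the structure of the Green function.

\begin{theorem}\label{structure}
Assume \eqref{range}. Then \eqref{series} holds for all $p,q\in\overline\Omega$, with $\phi_m$ given, for real $m\ge1$, by \eqref{phi} below. For all $y,w\in\overline I$ there is a Borel measure $\nu_{y,w}\ge\gamma_{|y-w|}(t)\,dt$ on $(0,\infty)$ such that
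\begin{equation}\label{laplace}
\frac{\phi_m(y,w)}m=\int_0^\infty e^{-m^2t}\,d\nu_{y,w}(t)\qquad\forall m\ge1.
\end{equation}
Consequently,
\begin{equation}\label{heat}
G_p(q)=\frac14\int_0^\infty K_t(x,\rho)\,\nu_{y,w}\big((0,t]\big)\,dt .
\end{equation}
If $\sigma\in[-1,1)$, then $\phi_m(y,w)$ is itself strictly decreasing in $m$. If $\sigma\in(-3,-1)$ and $\ell$ is large enough, then $\phi_2(y,y)>\phi_1(y,y)$ for some $y\in I$.
\end{theorem}

So the monotonicity on which \cite{BF} relies holds down to $\sigma=-1$, and can fail for every smaller $\sigma$. Positivity goes further, as our main result shows.

\begin{theorem}\label{sharp}
Let $\ell>0$ and $\sigma\in\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $\sigma_*(\ell)<\sigma<1$;
\item[(ii)] the form $(\cdot,\cdot)_\sigma$ is coercive;
\item[(iii)] problem \eqref{pb} has the PPP.
\end{itemize}
If they hold, then for every $p\in\widetilde\Omega$ the function $G_p$ is positive in $\widetilde\Omega$ and strictly concave in $x$. Moreover, if $f\in L^2(\Omega)$, $f\ge0$ and $f\not\equiv0$, the solution $u$ is strictly concave in $x$ for every $y\in\overline I$, and
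\begin{equation}\label{signs}
u>0\ \text{ in }\widetilde\Omega,\qquad u_{xx}<0\ \text{ and }\ \Delta u<0\ \text{ a.e. in }\Omega.
\end{equation}
\end{theorem}

Formula \eqref{heat} also gives the size of the Green function.

\begin{theorem}\label{bounds}
Assume \eqref{range}. There is $C=C(\sigma,\ell)>0$ such that
$$\frac1C\le\frac{G_p(q)}{\sin x\,\sin\rho\,\log\Big(2+\dfrac1{|p-q|^2+\sin x\sin\rho}\Big)}\le C\qquad\forall p,q\in\widetilde\Omega.$$
\end{theorem}

This has the form of the estimate of Grunau and Sweers \cite{GS} for the Navier problem in smooth planar domains, except that only the distance from the hinged edges appears. It is uniform up to the free edges and the corners. For $f\ge0$ it gives $u(x,y)\ge c\sin x\int_\Omega f(p)\sin\rho\,dp$, a quantitative version of the Hopf lemma of \cite{BF2}.

Next we consider the prestressed plate, see \cite{BGLW,FGM}:
\begin{equation}\label{pre}
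\Delta^2u+Pu_{xx}=f\quad\text{in }\Omega,
\end{equation}
with the boundary conditions of \eqref{pb}. The weak form is $(u,v)_\sigma-P\int_\Omega u_xv_x=\int_\Omega fv$. Let $\lambda_1$ be the minimum of $(u,u)_\sigma/\|u\|_{L^2}^2$ over $H^2_*(\Omega)\setminus\{0\}$. We shall see that it is also the buckling load, that is, the minimum of $(u,u)_\sigma/\|u_x\|^2_{L^2}$.

\begin{theorem}\label{prestress}
Assume \eqref{range}. If $0\le P<\lambda_1$, then \eqref{pre} is uniquely solvable, and \eqref{signs} holds whenever $f\ge0$, $f\not\equiv0$. The PPP for \eqref{pre} fails if $P\ge\lambda_1$. It also fails if $P<0$ and $\ell>\pi/\operatorname{Im}\sqrt{1+i\sqrt{-P}}$.
\end{theorem}

Finally, $(0,\pi)$ may be replaced by a bounded $C^2$ domain $\omega\subset\R^n$, $n\ge1$. The problem becomes
\begin{equation}\label{cyl}
\begin{cases}
\Delta^2u=f&\text{in }\omega\times I,\\
u=\Delta u=0&\text{on }\partial\omega\times I,\\
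u_{yy}+\sigma\Delta_xu=u_{yyy}+(2-\sigma)\Delta_xu_y=0\quad&\text{on }\omega\times\{\pm\ell\}.
\end{cases}
\end{equation}
It is posed in $\{u\in H^2(\omega\times I):u=0\text{ on }\partial\omega\times I\}$, with the form
\begin{equation}\label{cylform}
\int_{\omega\times I}\big[\Delta u\Delta v+(1-\sigma)(2\nabla_xu_y\cdot\nabla_xv_y-v_{yy}\Delta_xu-u_{yy}\Delta_xv)\big]\,dx\,dy.
\end{equation}

\begin{theorem}\label{cylinder}
Let $\ell>0$, $\sigma\in\R$, and let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta_x$ in $\omega$. Problem \eqref{cyl} has the PPP if and only if $\sigma_*(\ell\sqrt{\mu_1})<\sigma<1$. In this case $f\ge0$, $f\not\equiv0$ implies $u>0$, $\Delta_xu<0$ and $\Delta u<0$ almost everywhere.
\end{theorem}

\section{Coercivity and computation of the Green function}\label{comp}

\subsection{Separation of variables and coercivity}\label{coer}
For $v\in L^2(\Omega)$ put $v_m(y)=\frac2\pi\int_0^\pi v(x,y)\sin(mx)\,dx$. If $v\in H^2_*(\Omega)$, then $v_m\in H^2(I)$. The sine coefficients of $v_{xx}$ and $v_{yy}$ are $-m^2v_m$ and $v_m''$, and the cosine coefficients of $v_{xy}$ are $mv_m'$. Parseval's identity gives
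\begin{equation}\label{parseval}
(u,v)_\sigma=\frac\pi2\sum_{m=1}^\infty Q_{m,\sigma}(u_m,v_m),
\end{equation}
where, as in \cite{BF,BFFG},
$$Q_{m,\sigma}(\varphi,\psi)=\int_I\big[\varphi''\psi''+2m^2(1-\sigma)\varphi'\psi'-\sigma m^2(\varphi''\psi+\varphi\psi'')+m^4\varphi\psi\big]\,dy.$$
Hence $u\in H^2_*(\Omega)$ solves \eqref{pb} if and only if $Q_{m,\sigma}(u_m,\psi)=\int_If_m\psi$ for all $m$ and all $\psi\in H^2(I)$. Let $L_m=m^2-d^2/dy^2$. For $\varphi\in H^4(I)$, integration by parts yields
\begin{equation}\label{parts}
Q_{m,\sigma}(\varphi,\psi)=\int_I\psi\,L_m^2\varphi\,dy+\Big[(\varphi''-\sigma m^2\varphi)\psi'-\big(\varphi'''-(2-\sigma)m^2\varphi'\big)\psi\Big]_{-\ell}^{\ell}.
\end{equation}
In all one-dimensional statements, $m\ge1$ is allowed to be real. We put
$$\tau_m=e^{-2m\ell},\qquad\theta_m=\frac{2m\ell}{\sinh(2m\ell)}=\frac{4m\ell\,\tau_m}{1-\tau_m^2}.$$
Note that $\theta_m$ decreases with $m$, and that $\sigma_*=\sigma_*(\ell)$ satisfies $1-\sigma_*=4/(1+\theta_1)$.

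\begin{lemma}\label{coercive}
Assume \eqref{range}. For all $m\ge1$ and $\varphi\in H^2(I)$,
$$Q_{m,\sigma}(\varphi,\varphi)\ge\min\{1-\sigma,\,1-\sigma/\sigma_*\}\,Q_{m,0}(\varphi,\varphi).$$
\end{lemma}

\begin{proof}
Since $Q_{m,\sigma}$ is affine in $\sigma$, it suffices to prove that $Q_{m,1}$ and $Q_{m,\sigma_*}$ are nonnegative. Even and odd functions are orthogonal for these forms, so we may assume that $\varphi$ is even or odd. Then
$$Q_{m,\sigma}(\varphi,\varphi)=\|L_m\varphi\|_{L^2(I)}^2-4(1-\sigma)m^2X,\qquad X:=-\varphi(\ell)\varphi'(\ell).$$
Only the case $\sigma=\sigma_*$, $X>0$ needs an argument. Let $h=\cosh(my)$ if $\varphi$ is even and $h=\sinh(my)$ if $\varphi$ is odd. We have
$$\Big(\int_Ih\,L_m\varphi\Big)^2=4\big(\varphi(\ell)h'(\ell)-\varphi'(\ell)h(\ell)\big)^2\ge16Xh(\ell)h'(\ell)=8mX\sinh(2m\ell)$$
and $\int_Ih^2=(1\pm\theta_m)\sinh(2m\ell)/(2m)$. By the Cauchy--Schwarz inequality,
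\[\|L_m\varphi\|^2_{L^2(I)}\ge\frac{16m^2X}{1+\theta_m}\ge\frac{16m^2X}{1+\theta_1}=4(1-\sigma_*)m^2X.\qedhere\]
\end{proof}

The form $(u,u)_0=\int_\Omega|D^2u|^2$ is coercive, by the Poincar\'e inequality in $x$. By \eqref{parseval} and Lemma \ref{coercive}, so is $(\cdot,\cdot)_\sigma$ under \eqref{range}.

\subsection{A formula with positive terms}
Assume \eqref{range} and set
$$\kappa=\frac{1-\sigma}{3+\sigma}.$$
Condition \eqref{range} says exactly that $\kappa>0$ and $\kappa\theta_1<1$. Thus $\kappa\theta_m<1$ for all $m\ge1$. Omitting the dependence on $m$, we write
$$\alpha(s)=e^{-ms},\qquad\beta(s)=(1+2ms)e^{-ms}.$$
For $y,w\in\overline I$ we define
\begin{align*}
\Psi_m(y)&=\beta(\ell-y)+\kappa^{-1}\alpha(3\ell+y),\\
A_m(w)&=\kappa\,\frac{\Psi_m(w)+\kappa\theta_m\Psi_m(-w)}{(1-\tau_m^2)(1-\kappa^2\theta_m^2)},\\
R_m(y,w)&=\kappa^{-1}\alpha(2\ell-y-w)+A_m(w)\Psi_m(y),
\end{align*}
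and
\begin{equation}\label{phi}
\phi_m(y,w)=(1+m|y-w|)e^{-m|y-w|}+\tfrac12R_m(y,w)+\tfrac12R_m(-y,-w).
\end{equation}

\begin{proposition}\label{green}
Assume \eqref{range} and let $g_m=\phi_m/(4m^3)$. For all $m\ge1$ and $y,w\in\overline I$,
\begin{gather}
Q_{m,\sigma}\big(g_m(\cdot,w),\psi\big)=\psi(w)\qquad\forall\psi\in H^2(I),\label{g1d}\\
0<\phi_m(y,w)\le C(\sigma,\ell)\,e^{-m|y-w|/2}.\label{decay}
\end{gather}
Moreover, \eqref{series} holds, with uniform convergence on $\overline\Omega\times\overline\Omega$.
\end{proposition}

\begin{proof}
The map $w\mapsto\phi_m(\cdot,w)$ is continuous from $\overline I$ to $C^2(\overline I)$, so it is enough to prove \eqref{g1d} for $w\in I$. The function $\varphi=\phi_m(\cdot,w)$ is $C^2$ and solves $L_m^2\varphi=0$ away from $w$. At $w$ its third derivative jumps by $4m^3$. Integrating by parts as in \eqref{parts} on each side of $w$, we are left to check that
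\begin{equation}\label{bc}
\varphi''-\sigma m^2\varphi=\varphi'''-(2-\sigma)m^2\varphi'=0
\end{equation}
at $y=\pm\ell$. Since $\phi_m(-y,-w)=\phi_m(y,w)$, we need only consider $y=\ell$.

Put $s=\ell-y$. At $s=0$, the derivatives of orders $0$ to $3$ are $(1,-m,m^2,-m^3)$ for $\alpha$ and $(1,m,-3m^2,5m^3)$ for $\beta$. Hence a function
\begin{equation}\label{comb}
c_1\beta(s)+c_2\alpha(s)+c_3\beta(-s)+c_4\alpha(-s)
\end{equation}
satisfies \eqref{bc} at $s=0$ if and only if $c_1+c_3=\kappa(c_2+c_4)$ and $c_1-c_3=\kappa(c_4-c_2)$. This is the reflection rule
\begin{equation}\label{rule}
c_1=\kappa c_4,\qquad c_3=\kappa c_2.
\end{equation}
Let $b=\ell-w$. For $0\le s<b$ we have
\begin{align*}
2(1+m|y-w|)e^{-m|y-w|}&=\beta(b)\alpha(-s)+\alpha(b)\beta(-s),\\
\Psi_m(y)&=\beta(s)+\kappa^{-1}\tau_m^2\alpha(-s),\\
\Psi_m(-y)&=\tau_m\beta(-s)+4m\ell\tau_m\alpha(-s)+\kappa^{-1}\tau_m\alpha(s),
\end{align*}
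as well as $\alpha(2\ell-y-w)=\alpha(b)\alpha(s)$ and $\alpha(2\ell+y+w)=\alpha(3\ell+w)\alpha(-s)$. So $2\varphi$ has the form \eqref{comb} with
\begin{gather*}
c_1=A_m(w),\qquad \kappa c_2=c_3=\alpha(b)+\tau_mA_m(-w),\\
c_4=\Psi_m(w)+\kappa^{-1}\tau_m^2A_m(w)+4m\ell\tau_mA_m(-w).
\end{gather*}
The remaining condition $c_1=\kappa c_4$ in \eqref{rule} reads
$$(1-\tau_m^2)\big[A_m(w)-\kappa\theta_mA_m(-w)\big]=\kappa\Psi_m(w),$$
and holds by the definition of $A_m$. This proves \eqref{g1d}.

The denominator of $A_m$ is bounded below by its value at $m=1$. Also, $\Psi_m(y)\le Ce^{-m(\ell-y)/2}$, $\theta_m\le Ce^{-m\ell}$ and $|y-w|\le\min\{2\ell,\,2\ell-y-w\}$. These facts give \eqref{decay}.

Finally, we test the definition of $G_p$ with $\psi(y)\sin(mx)$. By \eqref{parseval}, \eqref{g1d} and Lemma \ref{coercive}, we get $(G_p)_m=\frac2\pi\sin(m\rho)\,g_m(\cdot,w)$. This gives \eqref{series}, and the convergence is uniform by \eqref{decay}.
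\end{proof}

By \eqref{g1d} the kernel $g_m$ is symmetric, and the solution of \eqref{pb} has coefficients
\begin{equation}\label{um}
u_m(y)=\int_Ig_m(y,w)f_m(w)\,dw.
\end{equation}

\section{Proof of Theorem \ref{structure}}\label{proof1}

\subsection{Proof of \eqref{laplace} and \eqref{heat}}
Let $\cC$ be the class of functions $h:[1,\infty)\to[0,\infty)$ of the form
$$h(m)=\int_{[0,\infty)}e^{-m^2t}\,d\nu(t)$$
with $\nu$ a nonnegative Borel measure. This class contains the nonnegative constants. It is closed under sums, under products (convolve the measures), and under series which converge at $m=1$.

\begin{lemma}\label{blocks}
Let $s,a,b\ge0$. The following functions of $m$ belong to $\cC$:
$$\frac{e^{-ms}}m,\qquad e^{-ms},\qquad\frac{\beta(a)}m,\qquad\frac{\beta(a)\beta(b)}m,\qquad\theta_m,\qquad\frac1{1-\tau_m^2},\qquad\frac1{1-\kappa^2\theta_m^2}.$$
\end{lemma}

\begin{proof}
We start from the classical formula
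\begin{equation}\label{gauss}
\frac{e^{-ms}}m=\int_0^\infty e^{-m^2t}\gamma_s(t)\,dt\qquad(s\ge0).
\end{equation}
For $s>0$, differentiation in $s$ gives
$$e^{-ms}=\int_0^\infty e^{-m^2t}\frac s{2t}\gamma_s(t)\,dt,\qquad me^{-ms}=\int_0^\infty e^{-m^2t}\Big(\frac{s^2}{4t^2}-\frac1{2t}\Big)\gamma_s(t)\,dt.$$
This settles the first two functions. The last density changes sign, but in the combination we need its negative part is absorbed. Indeed, if $s=a+b>0$,
$$\frac{\beta(a)\beta(b)}m=\Big(\frac1m+2s+4abm\Big)e^{-ms}=\int_0^\infty e^{-m^2t}\Big(1+\frac{a^2+b^2}t+\frac{ab\,s^2}{t^2}\Big)\gamma_s(t)\,dt.$$
The case $a=b=0$ is \eqref{gauss}, and the choice $b=0$ gives $\beta(a)/m$.

Next, Euler's product gives
$$\theta_m=\prod_{j=1}^\infty\Big(1+\frac{4\ell^2}{\pi^2j^2}\,m^2\Big)^{-1}.$$
As is well known, see e.g.\ \cite{BPY}, this is the Laplace transform at $m^2$ of the law of a sum of independent exponential random variables with the summable means $4\ell^2/(\pi j)^2$. So $\theta_m\in\cC$. The last two functions are the series $\sum_{j\ge0}e^{-4jm\ell}$ and $\sum_{j\ge0}(\kappa\theta_m)^{2j}$. Both converge at $m=1$, the second because $\kappa\theta_1<1$.
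\end{proof}

Expanding the products, we see from Lemma \ref{blocks} that $\Psi_m(w)/m$ and $\Psi_m(y)\Psi_m(w)/m$ belong to $\cC$ for all $y,w\in\overline I$. Therefore
\begin{equation}\label{inC}
\frac{A_m(w)}m\in\cC,\qquad\frac{R_m(y,w)}m\in\cC\qquad\forall y,w\in\overline I.
\end{equation}
With $r=|y-w|$, formula \eqref{phi} now gives
$$\frac{\phi_m(y,w)}m-\frac{e^{-mr}}m=re^{-mr}+\frac{R_m(y,w)+R_m(-y,-w)}{2m}\in\cC.$$
Together with \eqref{gauss}, this proves \eqref{laplace} with $\nu_{y,w}\ge\gamma_r(t)\,dt$. The measure has no atom at $0$, since $\phi_m/m\to0$ as $m\to\infty$. By Tonelli's theorem,
\begin{equation}\label{integrated}
\frac{\phi_m(y,w)}{m^3}=\int_0^\infty e^{-m^2t}\,\nu_{y,w}\big((0,t]\big)\,dt.
\end{equation}
We insert this in \eqref{series}. Since $\sum_m\phi_m/m^3<\infty$, the sum and the integral may be exchanged, and \eqref{heat} follows.

\subsection{Proof of the monotonicity for $\sigma\in[-1,1)$}
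Here $0<\kappa\le1$. The first term of \eqref{phi} is nonincreasing in $m$, so it suffices to show that $R_m(y,w)$ is strictly decreasing. With $a=\ell-y$ and $b=\ell-w$ in $[0,2\ell]$, we write $R_m=T_1+T_2+T_3$, where
\begin{gather*}
T_1=\kappa^{-1}\alpha(a+b)+\kappa\Psi_m(y)\Psi_m(w),\qquad T_2=\frac{\kappa\tau_m^2}{1-\tau_m^2}\Psi_m(y)\Psi_m(w),\\
T_3=\frac{\kappa^2\theta_m}{1-\tau_m^2}\,\Psi_m(y)\,\frac{\kappa\theta_m\Psi_m(w)+\Psi_m(-w)}{1-\kappa^2\theta_m^2}.
\end{gather*}
Since
$$m\,\partial_m\log\beta(a)=ma\,\frac{1-2ma}{1+2ma}\le\frac18,$$
the function $m^{-1/8}\Psi_m(y)$ is nonincreasing for each $y\in\overline I$. By Lemma \ref{elem} with $z=2m\ell$, the functions $m^{1/4}\tau_m^2/(1-\tau_m^2)$ and $m^{1/4}\theta_m/(1-\tau_m^2)$ are strictly decreasing. Hence so are $T_2$ and $T_3$. Finally,
\begin{align*}
T_1={}&(\kappa^{-1}-\kappa)\alpha(a+b)+\kappa\big[\alpha(a+b)+\beta(a)\beta(b)\big]\\
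&+\alpha(4\ell-a-b)\big[\alpha(a)\beta(a)+\alpha(b)\beta(b)\big]+\kappa^{-1}\alpha(8\ell-a-b).
\end{align*}
All four terms are nonincreasing, because $\kappa\le1$, $\alpha(a)\beta(a)=(1+2ma)e^{-2ma}$, and
$$\partial_m\big[\alpha(a+b)+\beta(a)\beta(b)\big]=-\big[2m(a-b)^2+4m^2ab(a+b)\big]e^{-m(a+b)}\le0.$$

\subsection{Failure of the monotonicity for $\sigma\in(-3,-1)$}
Now $\kappa>1$, and \eqref{range} holds for large $\ell$. For fixed $m$ and $a>0$,
$$\lim_{\ell\to\infty}\phi_m(\ell-a,\ell-a)=1+\tfrac12e^{-2ma}\big[\kappa^{-1}+\kappa(1+2ma)^2\big].$$
The right-hand side is a function of $ma$ whose derivative at $0$ is $\kappa-\kappa^{-1}>0$. Taking first $a$ small and then $\ell$ large, we get $\phi_2>\phi_1$ at $y=w=\ell-a$. \qed

\section{Proof of Theorem \ref{sharp}}\label{proof2}

\subsection{Sufficiency of \eqref{range}}
The following lemma turns a Laplace representation of the Fourier coefficients into a pointwise sign.

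\begin{lemma}\label{transfer}
Let $k_m(y,w)$, $m\ge1$, be continuous and uniformly bounded functions on $\overline I\times\overline I$. Suppose that for each $(y,w)$ there is a nonzero nonnegative measure $\nu$ on $(0,\infty)$ with $k_m(y,w)=\int e^{-m^2t}d\nu(t)$ for all $m$. Let $T$ be the bounded operator on $L^2(\Omega)$ defined by $(Tf)_m(y)=\int_Ik_m(y,w)f_m(w)\,dw$. If $f\ge0$ and $f\not\equiv0$, then $Tf>0$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $v\in L^2(\Omega)$ with $v\ge0$, $v\not\equiv0$. The function $\sum_m|f_m(w)v_m(y)|$ is integrable on $I\times I$. Hence $\int_\Omega v\,Tf=\int_I\int_IS(y,w)\,dy\,dw$, where for a.e.\ $(y,w)$
\begin{align*}
S(y,w)&=\frac\pi2\sum_mk_m(y,w)f_m(w)v_m(y)\\
&=\int_0^\infty\!\!\int_0^\pi\!\!\int_0^\pi K_t(x,\rho)f(\rho,w)v(x,y)\,d\rho\,dx\,d\nu(t).
\end{align*}
So $S\ge0$, with strict inequality when $f(\cdot,w)\not\equiv0$ and $v(\cdot,y)\not\equiv0$. This happens on a set of positive measure, and thus $\int_\Omega v\,Tf>0$. If the set $\{Tf\le0\}$ had positive measure, its characteristic function would violate this inequality.
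\end{proof}

Assume (i). We proved (ii) in Section \ref{coer}. By \eqref{heat} and Tonelli's theorem,
$$G_p(q)=\frac14\int_0^\infty W_s(x,\rho)\,d\nu_{y,w}(s),\qquad W_s:=\int_s^\infty K_t\,dt.$$
For $s>0$ and $x,\rho\in(0,\pi)$ we have $W_s>0$ and $\partial_x^2W_s=-K_s<0$. Since $\nu_{y,w}\ne0$, the function $G_p$ is positive in $\widetilde\Omega$ and strictly concave in $x$, for every $p\in\widetilde\Omega$. By \eqref{repr}, the same is true of $u$ when $f\ge0$, $f\not\equiv0$. In particular, (iii) holds.

By \eqref{um}, the maps $f\mapsto-u_{xx}$ and $f\mapsto-\Delta u$ act on Fourier coefficients through the kernels $m^2g_m=\phi_m/(4m)$ and
\begin{equation}\label{lap}
L_mg_m(\cdot,w)(y)=\frac1{2m}\Big[e^{-m|y-w|}+A_m(w)\alpha(\ell-y)+A_m(-w)\alpha(\ell+y)\Big].
\end{equation}
Here we used $L_m\alpha=0$ and $L_m\beta=4m^2\alpha$. Both kernels are positive and bounded by $C/m$. They belong to $\cC$ by \eqref{laplace}, \eqref{inC} and Lemma \ref{blocks}. So Lemma \ref{transfer} applies and completes the proof of \eqref{signs}.

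\subsection{Necessity of \eqref{range}}\label{nec}
Let $\sigma\in\R$ and consider the even function
$$E(y)=\big[2\cosh\ell+(1-\sigma)\ell\sinh\ell\big]\cosh y-(1-\sigma)(\cosh\ell)\,y\sinh y.$$
It satisfies $L_1E=2(1-\sigma)\cosh\ell\cosh y$ and $E(\ell)=2\cosh^2\ell$. It follows that $L_1^2E=0$ and $E''(\ell)-\sigma E(\ell)=0$, and a direct computation gives $E'''(\ell)-(2-\sigma)E'(\ell)=-D$, where
$$D=(1-\sigma)\Big[\frac{3+\sigma}2\sinh(2\ell)-(1-\sigma)\ell\Big]=(1-\sigma)(\sigma-\sigma_*)\Big(\ell+\frac{\sinh(2\ell)}2\Big).$$
By \eqref{parts},
\begin{equation}\label{QE}
Q_{1,\sigma}(E,\psi)=D\,\big[\psi(\ell)+\psi(-\ell)\big]\qquad\forall\psi\in H^2(I).
\end{equation}

Suppose that (i) fails, that is, $D\le0$. Then $Q_{1,\sigma}(E,E)=2DE(\ell)\le0$, so the function $E(y)\sin x$ shows that (ii) fails.

If $D=0$, both functions $\pm E(y)\sin x$ solve \eqref{pb} with $f=0$, so (iii) fails.

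If $D<0$, choose a smooth even function $h\ge0$, $h\not\equiv0$, supported in $\{y\in I:E(y)>0\}$. This is possible since $E(\ell)>0$. Solving two Dirichlet problems for $L_1$, we find an even function $\varphi_0$ with $L_1^2\varphi_0=h$ and $\varphi_0=\varphi_0''=0$ at $\pm\ell$. By \eqref{parts} there is $k\in\R$ such that
$$Q_{1,\sigma}(\varphi_0,\psi)=\int_Ih\psi-k\,\big[\psi(\ell)+\psi(-\ell)\big]\qquad\forall\psi\in H^2(I).$$
For $\psi=E$ the left-hand side vanishes by \eqref{QE}. Hence $2kE(\ell)=\int_IhE>0$. The function $\varphi=\varphi_0+(k/D)E$ then satisfies $Q_{1,\sigma}(\varphi,\psi)=\int_Ih\psi$ for all $\psi$, and $\varphi(\ell)=kE(\ell)/D<0$. So $u=\varphi(y)\sin x$ solves \eqref{pb} with $f=h(y)\sin x\ge0$ and is negative near the free edges. Again (iii) fails. \qed

\section{Proof of Theorem \ref{bounds}}\label{proof3}

Fix $p,q\in\widetilde\Omega$ and write
$$N(t)=\nu_{y,w}\big((0,t]\big),\qquad d=\sin x\sin\rho,\qquad r=|p-q|,\qquad\delta=r^2+d.$$
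The constants $c,C>0$ depend only on $\sigma$ and $\ell$. We estimate \eqref{heat} by means of the heat kernel bounds of Lemma \ref{kernel}.

\subsection{The upper bound}
By Lemma \ref{kernel}(a) and \eqref{integrated} with $m=1$,
$$\int_1^\infty K_t(x,\rho)N(t)\,dt\le\frac3\pi\,d\,\phi_1(y,w)\le Cd.$$
From \eqref{laplace} we get $N(t)\le e^{m^2t}\phi_m/m$ for all real $m\ge1$. For $t\le1$ we take $m=t^{-1/2}$, and \eqref{decay} gives $N(t)\le C\sqrt t\,e^{-|y-w|/(2\sqrt t)}$. With Lemma \ref{kernel}(c), this yields
$$K_t(x,\rho)N(t)\le C\min\{1,d/t\}\,e^{-r/(2\sqrt t)}\qquad(0<t\le1).$$
If $\delta<1$, the integral of the right-hand side over $(\delta,1)$ is at most $Cd\log(1/\delta)$. Its integral over $(0,\delta)$ is at most $C\delta\le2Cd$ if $r^2\le d$. If $r^2>d$, it is at most
$$Cd\int_0^{2r^2}e^{-r/(2\sqrt t)}\,\frac{dt}t=Cd\int_0^2e^{-1/(2\sqrt s)}\,\frac{ds}s\le Cd.$$
Hence $G_p(q)\le Cd\log(2+1/\delta)$.

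\subsection{The lower bound}
By Theorem \ref{structure},
\begin{equation}\label{Nlow}
N(t)\ge\int_{t/2}^t\gamma_{|y-w|}(s)\,ds\ge c\sqrt t\,e^{-|y-w|^2/(2t)}.
\end{equation}
Using this and Lemma \ref{kernel}(a) for $1\le t\le2$, we obtain $G_p(q)\ge cd$. This is the required bound if $\delta\ge1/64$.

Let $\delta<1/64$. Then $|x-\rho|\le\sqrt\delta<1/8$ and $\min\{\sin x,\sin\rho\}\le\sqrt\delta$, so both sines are at most $2\sqrt\delta<1/4$. It follows that $x$ and $\rho$ lie on the same side of $\pi/2$. By symmetry we may assume $x,\rho<\pi/2$, and then $x,\rho\le\pi\sqrt\delta$. For $\pi^2\delta\le t\le1$, Lemma \ref{kernel}(b) and \eqref{Nlow} give $K_t(x,\rho)N(t)\ge cd/t$. Therefore
$$G_p(q)\ge cd\log\frac1{\pi^2\delta}\ge cd\log\Big(2+\frac1\delta\Big),$$
which completes the proof. \qed

\section{Proofs of Theorems \ref{prestress} and \ref{cylinder}}\label{proof4}

\subsection{Proof of Theorem \ref{prestress}}
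Let $\Lambda_m$ be the minimum of $Q_{m,\sigma}(\varphi,\varphi)/\|\varphi\|^2_{L^2(I)}$. Then $1/\Lambda_m$ is the norm of the compact positive definite operator on $L^2(I)$ with kernel $g_m$. By \eqref{laplace} we have $0<m^2g_m\le g_1$ pointwise, whence $\Lambda_m\ge m^2\Lambda_1$. In view of \eqref{parseval},
\begin{equation}\label{buck}
\lambda_1=\Lambda_1,\qquad(u,u)_\sigma\ge\lambda_1\|u_x\|_{L^2}^2\quad\forall u\in H^2_*(\Omega).
\end{equation}
Since $g_1>0$, replacing a function by its modulus does not decrease the quadratic form with kernel $g_1$. So $\Lambda_1$ has an eigenfunction $\varphi_1\ge0$. The function $u_*=\varphi_1(y)\sin x$ gives equality in \eqref{buck}.

\smallskip
\emph{The case $0\le P<\lambda_1$.} By \eqref{buck} the problem is coercive, so it has a unique solution $u$. Let $\mathcal G$ be the solution operator of \eqref{pb} and let $\mathcal H=-\partial_x^2\mathcal G$. On $L^2(\Omega)$ the operator $\mathcal H$ has norm $\sup_mm^2/\Lambda_m=1/\lambda_1$, and it preserves positivity by Theorem \ref{sharp}. Put $\tilde f=f-Pu_{xx}$. Then $u=\mathcal G\tilde f$, so that $\tilde f=f+P\mathcal H\tilde f$. If $f\ge0$, we obtain
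$$\tilde f=\sum_{j=0}^\infty(P\mathcal H)^jf\ge f.$$
Theorem \ref{sharp}, applied to the load $\tilde f$, gives \eqref{signs}.

\smallskip
\emph{The case $P\ge\lambda_1$.} The function $-u_*$ solves \eqref{pre} with $f=(P-\lambda_1)u_*\ge0$, so the PPP fails.

\smallskip
\emph{The case $P<0$.} Write $\sqrt{1+i\sqrt{-P}}=\xi+i\eta$ with $\xi,\eta>0$, and let $0<\varepsilon<2\ell-2\pi/\eta$. The problem is coercive. Its solution for $f=\chi_{(\ell-\varepsilon,\ell)}(y)\sin x$ is $\varphi(y)\sin x$, where $\varphi\in H^4(I)$ satisfies
$$L_1^2\varphi-P\varphi=\chi_{(\ell-\varepsilon,\ell)}$$
and the boundary conditions \eqref{bc} with $m=1$. The characteristic roots are $\pm\xi\pm i\eta$. Hence
$$\varphi(y+\pi/\eta)+\varphi(y-\pi/\eta)=-2\cosh(\pi\xi/\eta)\,\varphi(y)$$
on the nonempty interval of those $y$ for which $y\pm\pi/\eta\in(-\ell,\ell-\varepsilon)$.

Suppose that $\varphi\ge0$. Then $\varphi$ vanishes on this interval and, by analyticity, on $(-\ell,\ell-\varepsilon)$. So $\varphi$ has zero Cauchy data at $\ell-\varepsilon$, and the equation gives $\varphi'''(\ell)-(2-\sigma)\varphi'(\ell)=\varepsilon+O(\varepsilon^3)$. For small $\varepsilon$ this contradicts \eqref{bc}. \qed

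\subsection{Proof of Theorem \ref{cylinder}}
A dilation reduces us to $\mu_1=1$ and replaces $\ell$ by $\ell\sqrt{\mu_1}$. Let $\{e_j\}$ be an orthonormal basis of Dirichlet eigenfunctions of $\omega$, with $-\Delta_xe_j=m_j^2e_j$, $m_j\ge m_1=1$ and $e_1>0$. For $u=\sum u_j(y)e_j(x)$ and $v=\sum v_j(y)e_j(x)$, the form \eqref{cylform} equals $\sum_jQ_{m_j,\sigma}(u_j,v_j)$. For $\sigma=0$ and $v=u$ it equals
$$\|\Delta_xu\|_{L^2}^2+2\|\nabla_xu_y\|_{L^2}^2+\|u_{yy}\|_{L^2}^2,$$
which is coercive by elliptic regularity and the Poincar\'e inequality in $\omega$.

Assume \eqref{range}, and recall that the one-dimensional results were proved for all real $m\ge1$. By Lemma \ref{coercive} the problem is coercive, and $u_j=\int_Ig_{m_j}(\cdot,w)f_j(w)\,dw$. Lemma \ref{transfer} holds with the same proof, because the Dirichlet heat kernel of the connected open set $\omega$ is strictly positive. We apply it to $g_m$ (see \eqref{integrated}), to $m^2g_m$ and to the kernel \eqref{lap}. This gives $u>0$, $\Delta_xu<0$ and $\Delta u<0$ almost everywhere.

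If \eqref{range} fails, the counterexamples of Section \ref{nec} apply with $e_1(x)$ in place of $\sin x$. \qed

\section{Appendix}

We prove here the elementary inequalities used in Sections \ref{proof1} and \ref{proof3}.

\begin{lemma}\label{elem}
The functions $z^{1/4}/(e^{2z}-1)$ and $z^{5/4}e^z/\sinh^2z$ are strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
The first claim holds because $z/(e^{2z}-1)$ is decreasing. By logarithmic differentiation, the second follows from $2z\coth z-z>5/4$. This is clear for $z\ge5/4$. For $z<5/4$, the partial fraction expansion of $\coth$ gives
$$z\coth z>1+\frac{2z^2}{z^2+\pi^2}>1+\frac{z^2}6,$$
and $2+z^2/3-z=5/4+(z-3/2)^2/3$.
\end{proof}

The following heat kernel bounds are standard, and we include a proof for completeness.

\begin{lemma}\label{kernel}
Let $x,\rho\in(0,\pi)$ and $d=\sin x\sin\rho$. There are absolute constants $c,C>0$ such that:
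\begin{itemize}
\item[(a)] $\frac1\pi e^{-t}d\le K_t(x,\rho)\le\frac3\pi e^{-t}d$ for $t\ge1$;
\item[(b)] $K_t(x,\rho)\ge c\,d\,t^{-3/2}$ for $0<t\le1$ and $x,\rho\le\sqrt t$;
\item[(c)] $K_t(x,\rho)\le Ct^{-1/2}\min\{1,d/t\}\,e^{-|x-\rho|/\sqrt t}$ for $0<t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows from $|\sin(mx)|\le m\sin x$ and $\sum_{m\ge2}m^2e^{1-m^2}<1/2$.

(b) The kernel $K_t$ dominates the Dirichlet heat kernel of $(0,\pi\sqrt t)$. At time $t$ the latter equals $t^{-1/2}K_1(x/\sqrt t,\rho/\sqrt t)$, and we apply (a).

(c) Comparison with the half-line gives
$$K_t(x,\rho)\le(4\pi t)^{-1/2}e^{-(x-\rho)^2/4t}\big(1-e^{-x\rho/t}\big).$$
Since $s^2/4\ge s-1$, this proves the claim when $x,\rho\le3\pi/4$. By symmetry it also holds when $x,\rho\ge\pi/4$.

Up to exchanging $x$ and $\rho$, there remains the rectangle $0\le x\le\pi/4$, $3\pi/4\le\rho\le\pi$. There, all the subscripts in the image formula
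$$K_t(x,\rho)=\frac12\sum_{j\in\mathbb Z}\big[\gamma_{x-\rho+2\pi j}(t)-\gamma_{x+\rho+2\pi j}(t)\big]$$
have modulus at least $\pi/2$. Hence $|\partial_x\partial_\rho K_t|\le Ce^{-1/(2t)}$ for $t\le1$. As $K_t$ vanishes for $x=0$ and for $\rho=\pi$, we get
$$K_t(x,\rho)\le Cx(\pi-\rho)e^{-1/(2t)}\le Cd\,e^{-\pi/\sqrt t},$$
which implies the claim.
\end{proof}

\end{document}
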